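\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks[4]
\newcommand{\J}{{\cal J}_\nu}
\newcommand{\im}{{\rm Im}}
\newcommand{\w}[3]{{#1}|{#2}|{#3}}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\begin{center}
{\large\bf The exact phase structure of the seesaw Jarlskog invariant\\
and its independence of the heavy neutrino decay asymmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the Jarlskog invariant $\J$ of neutrino oscillations in the tree-level seesaw mechanism, to all orders in active-sterile mixing and for any number of heavy neutrinos, and give every Fourier coefficient of its numerator. With three heavy neutrinos exactly 1041 phase combinations occur. Of the 240 reported previously, 117 are forbidden by a selection rule. We then prove that $\J$, the other five oscillation parameters, the three heavy masses and the nine flavored one-loop decay asymmetries are functionally independent. For almost every heavy spectrum and any ${\cal J}_0>0$, a single open set of values of the nine asymmetries is compatible with all mixing angles and Dirac phases that give $|\J|\geq{\cal J}_0$. The complete set of asymmetries therefore determines neither the size nor the sign of $\J$ in general.
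\end{abstract}

\section{Motivation}

Adding right-handed Majorana neutrinos to the standard model explains small neutrino masses through the seesaw mechanism~\cite{seesaw}, and their CP-violating decays may explain the baryon asymmetry through leptogenesis~\cite{FY}. The same Yukawa phases govern these decays and neutrino oscillations. One would like to know how the phases enter the oscillations, and what the two kinds of CP violation imply about each other.

Consider $n$ heavy neutrinos with masses $M_j$. The canonical case $n=3$ has 18 parameters. We use $a,b,c$ for the flavors $e,\mu,\tau$ and $j,k,l=1,\dots,n$ for heavy states. In the Euler-like block parametrization~\cite{block}, the charged currents of the light and heavy neutrinos contain the matrices $AU_0$ and $R$, where $U_0$ is unitary and $A$ and $R$ depend on the active-sterile angles and phases. Define
\begin{equation}
y_{aj}\equiv\sqrt{M_j}\,(A^{-1}R)_{aj}\equiv r_{aj}\,e^{-{\rm i}\delta_{aj}} .
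\label{y}
\end{equation}
The exact tree-level seesaw relation reads
\begin{equation}
m_{ab}\equiv\sum_j y_{aj}y_{bj}=-\left(U_0D_\nu U_0^T\right)_{ab},
\qquad D_\nu={\rm Diag}\{m_1,m_2,m_3\}.
\label{m}
\end{equation}
For $n=3$ the matrix $A^{-1}R$ is known in closed form~\cite{formal,Xing24}. At leading order $r_{aj}=\sqrt{M_j}\sin\theta_{aj}$, and the $\delta_{aj}$ are the Euler phases. The Jarlskog invariant~\cite{Jarlskog} $\J=\im[(U_0)_{e1}(U_0)_{\mu2}(U_0)^*_{e2}(U_0)^*_{\mu1}]$ obeys
\begin{equation}
\J\,\Delta_{21}\Delta_{31}\Delta_{32}={\cal N}\equiv\im\left(H_{e\mu}H_{\mu\tau}H_{\tau e}\right),
\qquad H_{ab}=\sum_c m_{ac}m^*_{bc},
\label{N}
\end{equation}
where the $\Delta_{ii'}=m_i^2-m_{i'}^2$ are taken from experiment.

Xing calculated ${\cal N}$ at leading order for $n=2$~\cite{Xing23} and $n=3$~\cite{Xing24}. In the latter case he listed 240 phase combinations, and argued that a direct relation between $\J$ and the flavored decay asymmetries $\varepsilon_{ja}$ can be established in principle. Later work treated the other oscillation parameters~\cite{XingZhu}, the non-unitarity corrections~\cite{Xing25} and a family-separated ansatz~\cite{Xing26}.

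There are also negative results. Unflavored leptogenesis is insensitive to the low-energy phases~\cite{BMNR}. Davidson, Garayoa, Palorini and Rius showed that flavored leptogenesis can give the observed baryon asymmetry for any values of these phases~\cite{DGPR}. All the $\varepsilon_{ja}$ vanish under form dominance, whatever $\J$ is~\cite{FD}, and this includes the family-separated ansatz~\cite{Lu}. These results fix one function of the asymmetries, or the single point $\varepsilon_{ja}=0$. They leave room for a sum rule involving $\J$, all nine asymmetries and the heavy masses.

In this work we first obtain the exact Fourier expansion of ${\cal N}$ for any $n$, and find that the number of phase combinations for $n=3$ is 1041. We then prove that no such sum rule exists.

\section{Calculations of $\J$}

\subsection{Seven triangles}

We start by writing ${\cal N}$ in terms of rephasing invariants of the mass matrix, in the spirit of Ref.~\cite{Sarkar}. Let
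\begin{equation}
T(u,v,w)\equiv\im\left(u^*v+v^*w+w^*u\right).
\end{equation}
This is twice the signed area of the triangle with vertices $u,v,w$. It is translation invariant and vanishes when two vertices coincide. With $S_{abc}\equiv m_{ea}m_{\mu b}m_{\tau c}$, Eq.~(\ref{N}) becomes
\begin{equation}
{\cal N}=\im\sum_{a,b,c}S_{abc}S^*_{cab}.
\end{equation}
Group the 27 terms into cyclic orbits of $(a,b,c)$. The three terms with $a=b=c$ are real. Each of the other eight orbits gives one triangle.
\begin{itemize}
\item The orbit of $(e,\mu,\tau)$ gives zero, because $m_{ab}=m_{ba}$ implies $S_{\mu\tau e}=S_{\tau e\mu}$.
\item The orbit of $(e,\tau,\mu)$ gives $T(S_{e\tau\mu},S_{\tau\mu e},S_{\mu e\tau})$.
\item The orbit of $(e,e,\mu)$ gives $T(S_{ee\mu},S_{e\mu e},S_{\mu ee})$. The other five follow by permuting flavors, under which ${\cal N}$ is totally antisymmetric.
\end{itemize}
Hence
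\begin{align}
{\cal N}={}&T\left(m_{ee}m_{\mu\tau}^2,\;m_{\mu\mu}m_{e\tau}^2,\;m_{\tau\tau}m_{e\mu}^2\right)\nonumber\\
&+\sum_{(abc)}{\rm sgn}(abc)\;T\left(m_{aa}m_{ab}m_{bc},\;m_{aa}m_{bb}m_{ac},\;m_{ab}^2m_{ac}\right),
\label{seven}
\end{align}
where the sum runs over the six permutations of $(e,\mu,\tau)$. Together with Eqs.~(\ref{y}) and (\ref{m}), this is an exact expression in the original seesaw parameters.

\subsection{The terms of ${\cal N}$}

Each vertex in Eq.~(\ref{seven}) is a sum of monomials $y^P=\prod y_{aj}^{P_{aj}}$. Here $P$ is a nonnegative integer matrix with even column sums. Its row sums are $(2,2,2)$ for the first triangle, and $(3,2,1)$ in the rows $(a,b,c)$ for the others. We write $P$ as a \emph{word} that lists the heavy labels in each row, the order within a row being immaterial. For example, $\w{jjk}{kl}{l}$ stands for $y_{aj}^2y_{ak}\,y_{bk}y_{bl}\,y_{cl}$.

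If $y^P$ has coefficients $u_P,v_P,w_P$ in the three vertices of its triangle, put $\bl_P=(u_P-w_P,\,v_P-w_P)$. For row sums $(3,2,1)$ the vertices are
\begin{equation}
u=\sum_{j,k,l}\w{jjk}{kl}{l},\qquad v=\sum_{j,k,l}\w{jjl}{kk}{l},\qquad w=\sum_{j,k,l}\w{jkl}{jk}{l}.
\end{equation}
Collecting equal words gives Table~\ref{words}. We sort the words into four classes according to the line spanned by $\bl_P$. The only word omitted is the \emph{null} word $\w{lll}{ll}{l}$, for which $\bl_P=0$.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
word & conditions & $(u_P,v_P,w_P)$ & $\bl_P$ & class\\
\hline
$\w{jjk}{kl}{l}$ & $j\neq l$, $k\neq l$ & $(1,0,0)$ & $(1,0)$ & I\\
$\w{kkl}{kk}{l}$ & $k\neq l$ & $(0,1,1)$ & $(-1,0)$ & I\\
$\w{jjl}{kk}{l}$ & $k\neq j$, $k\neq l$ & $(0,1,0)$ & $(0,1)$ & II\\
$\w{jjl}{ll}{l}$ & $j\neq l$ & $(1,1,0)$ & $(1,1)$ & III\\
$\w{jkl}{jk}{l}$ & $j,k,l$ distinct & $(0,0,2)$ & $(-2,-2)$ & III\\
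$\w{kll}{kl}{l}$ & $k\neq l$ & $(1,0,2)$ & $(-1,-2)$ & IV\\
\hline
\end{tabular}
\caption{The words with row sums $(3,2,1)$.}
\label{words}
\end{table}

For row sums $(2,2,2)$, a word is of class $a$ if row $a$ is $jj$ and both other rows are $kl$, with $j,k,l$ not all equal. Then $\bl_P$ is $(1,0)$, $(0,1)$ or $(-1,-1)$ for $a=e,\mu,\tau$, multiplied by 2 if $k\neq l$. All other words have $\bl_P=0$ and are again called null.

Since $T(u,v,w)=\im[(u-w)^*(v-w)]$, expanding Eq.~(\ref{seven}) gives
\begin{equation}
\boxed{\;{\cal N}=\sum_{\{P,Q\}}{\rm sgn}_P\,\det(\bl_P,\bl_Q)\,
\prod_{a,j}r_{aj}^{P_{aj}+Q_{aj}}\;
\sin\Big[\sum_{a,j}(P_{aj}-Q_{aj})\,\delta_{aj}\Big]\;}
\label{fourier}
\end{equation}
The sum runs over unordered pairs of non-null words with equal row sums and different classes. The sign ${\rm sgn}_P$ is that of the corresponding triangle in Eq.~(\ref{seven}).

No two terms of Eq.~(\ref{fourier}) can cancel, because $P+Q$ and $\pm(P-Q)$ determine the pair. Classes I to IV contain $n$, $n-1$, $n/2$ and $1$ times $n(n-1)$ words, and each class with row sums $(2,2,2)$ contains $n(n-1)(n+2)/2$ words. The number of terms is therefore
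\begin{equation}
\tfrac14\,n^2(n-1)^2\left(51n^2+36n-12\right),
\end{equation}
which is 4995 for $n=3$.

\subsection{Phase combinations}

We say that an integer matrix $K$, taken up to sign, is a \emph{harmonic} if $\sin(\sum K_{aj}\delta_{aj})$ occurs in Eq.~(\ref{fourier}). By uniqueness of Fourier series, this notion does not depend on how ${\cal N}$ is factorized. Every harmonic has zero row sums and even column sums. For $n=3$ it is thus an integer combination of the six independent phases among
\begin{equation}
\alpha_a=\delta_{a1}-\delta_{a2},\qquad\beta_a=\delta_{a2}-\delta_{a3},\qquad\gamma_a=\delta_{a3}-\delta_{a1}.
\end{equation}

Let us count the harmonics for $n=3$. Write $K=K^+-K^-$, where the two \emph{halves} are nonnegative and share no label in any row. They have common row sums $d$, whose total $|d|$ we call the degree. Then $K$ is a harmonic if and only if there is a nonnegative $C$ such that $K^++C$ and $K^-+C$ are non-null words of different classes.

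Call a label \emph{odd} if it occurs an odd number of times in $C$, and hence in each half. Two facts restrict the possibilities:
\begin{itemize}
\item[(i)] the number of odd labels has the parity of $|d|$ and is at most $6-|d|$;
\item[(ii)] each odd label occurs in both halves, but never in the same row.
\end{itemize}
Table~\ref{count} gives the result. In it $(p,q,r)$ is any permutation of the heavy labels, and a dot is an empty row. Each line includes its images under row permutations that preserve $d$. A \emph{mirror image} is obtained by exchanging two rows of equal length. The displayed $C$ proves that every entry is a harmonic; the classes are read from Table~\ref{words} after ordering the rows by length where necessary.

\begin{table}[p]
\centering\small
\begin{tabular}{clllccr}
\hline
$d$ & $K^+\,;\,K^-$ & conditions & $C$ & classes & number & total\\
\hline
$(3,2,1)$ & $\w{ppp}{pq}{q}\,;\,\w{qqr}{rr}{r}$ & & none & I; III & 6 & \\
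 & $\w{ppp}{qq}{p}\,;\,\w{qrr}{rr}{q}$ & & none & II; I & 6 & \\
 & $\w{ppp}{qq}{p}\,;\,\w{qqr}{rr}{r}$ & & none & II; III & 6 & 108\\
\hline
$(2,2,2)$ & $\w{rr}{pp}{pp}\,;\,\w{qq}{rr}{qq}$ & & none & $a$; $b$ & 18 & 18\\
\hline
$(3,2,0)$ & $\w{jjq}{pq}{\cdot}\,;\,\w{ppp}{rr}{\cdot}$ & $j\neq p$ & $\w{\cdot}{\cdot}{p}$ & I; II & 12 & 72\\
\hline
$(3,1,1)$ & $\w{qqq}{p}{q}\,;\,\w{kkr}{r}{p}$ & $k\neq q$ & $\w{\cdot}{p}{\cdot}$ & II; I or IV & 18 & \\
 & $\w{jjq}{p}{q}\,;\,\w{kkp}{r}{r}$ & $p\neq j\neq k\neq q$ & $\w{\cdot}{p}{\cdot}$ & II; I or IV & 36 & 162\\
\hline
$(2,2,1)$ & $\w{qq}{pq}{q}\,;\,\w{pr}{rr}{r}$ & & $\w{p}{\cdot}{\cdot}$ & IV; III & 6 & \\
 & $\w{jj}{pq}{q}\,;\,\w{kk}{rr}{p}$ & $j\neq k\neq r$ & $\w{p}{\cdot}{\cdot}$ & I or IV; II & 48 & \\
 & $\w{jj}{pq}{q}\,;\,\w{rr}{rr}{p}$ & $j\neq r$ & $\w{\cdot}{\cdot}{p}$ & $a$; $c$ & 24 & \\
 & $\w{qr}{pr}{q}\,;\,\w{pp}{qq}{p}$ & & $\w{p}{\cdot}{\cdot}$ & III; II & 12 & 270\\
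\hline
$(3,1,0)$ & $\w{ppq}{q}{\cdot}\,;\,\w{rrr}{r}{\cdot}$ & & $\w{\cdot}{p}{p}$ & IV; I & 6 & \\
 & $\w{jjq}{p}{\cdot}\,;\,\w{kkp}{q}{\cdot}$ & $p\neq j\neq k\neq q$ & $\w{\cdot}{p}{q}$ & II; I & 9 & 90\\
\hline
$(2,2,0)$ & $\w{pp}{qq}{\cdot}\,;\,\w{jj}{kk}{\cdot}$ & $j\neq p$, $k\neq q$ & $\w{\cdot}{p}{p}$ & III; I or II & 15 & \\
 & $\w{pq}{pq}{\cdot}\,;\,\w{rr}{rr}{\cdot}$ & & $\w{p}{\cdot}{p}$ & IV; I & 3 & \\
 & $\w{pq}{rr}{\cdot}\,;\,\w{rr}{pq}{\cdot}$ & & $\w{\cdot}{\cdot}{pq}$ & $b$; $a$ & 3 & 63\\
\hline
$(2,1,1)$ & $\w{pp}{q}{q}\,;\,\w{jj}{k}{k}$ & $j\neq p$, $k\neq q$ & $\w{q}{q}{\cdot}$ & III; I or IV & 15 & \\
 & $\w{pq}{p}{q}\,;\,\w{rr}{r}{r}$ & & $\w{\cdot}{q}{q}$ & $c$; $a$ & 6 & \\
 & $\w{jj}{p}{q}\,;\,\w{kk}{q}{p}$ & $j\neq k\neq r$ & $\w{\cdot}{q}{p}$ & $a$; $b$ or $c$ & 18 & \\
 & $\w{rr}{p}{q}\,;\,\w{pq}{r}{r}$ & & $\w{q}{p}{\cdot}$ & II; I & 6 & \\
 & $\w{qq}{p}{q}\,;\,\w{pr}{q}{r}$ & & $\w{q}{p}{\cdot}$ & II; III & 12 & 171\\
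\hline
$(2,1,0)$ & $\w{pq}{q}{\cdot}\,;\,\w{rr}{p}{\cdot}$ & & $\w{\cdot}{q}{pq}$ & $b$; $a$ & 6 & 36\\
\hline
$(1,1,1)$ & $\w{p}{q}{q}\,;\,\w{r}{p}{r}$ & & $\w{pr}{r}{\cdot}$ & I; IV & 18 & \\
 & $\w{p}{q}{r}\,;\,\w{q}{r}{p}$ & & $\w{p}{r}{q}$ & $a$; $b$ & 6 & 24\\
\hline
$(2,0,0)$ & $\w{pp}{\cdot}{\cdot}\,;\,\w{qq}{\cdot}{\cdot}$ & & $\w{\cdot}{pp}{qq}$ & $c$; $b$ & 3 & 9\\
\hline
$(1,1,0)$ & $\w{p}{p}{\cdot}\,;\,\w{q}{q}{\cdot}$ & & $\w{p}{q}{pq}$ & $a$; $b$ & 3 & \\
 & $\w{p}{q}{\cdot}\,;\,\w{q}{p}{\cdot}$ & & $\w{p}{p}{pq}$ & $a$; $b$ & 3 & 18\\
\hline
\end{tabular}
\caption{All harmonics for $n=3$, with rows in the order $a,b,c$. A chain of inequalities constrains neighbors only. ``Number'' counts distinct $\pm K$ for the displayed ordering of $d$. ``Total'' sums the block and multiplies by the number of orderings of $d$.}
\label{count}
\end{table}

It remains to show that the table is complete.

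\emph{Degree 6.} Here $C=0$. For $d=(3,2,1)$ the first rows are disjoint, so one of them is $ppp$. That word is $\w{ppp}{pq}{q}$ or $\w{ppp}{qq}{p}$. Its partner must have second row $rr$, except that $pp$ is also possible in the latter case and gives class II again. Table~\ref{words} then leaves the three listed lines. For $d=(2,2,2)$, words of classes $a$ and $b$ have the forms $\w{jj}{B}{B}$ and $\w{B'}{kk}{B'}$ with $B,B'$ disjoint. If $B=pq$, then $B'=rr$ and $k=r$, which is null. By this and the symmetric argument, $B=pp$, $B'=qq$ and $j=k=r$.

\emph{Degree 5.} There is one odd label $p$.
\begin{itemize}
\item For $(3,2,0)$, one of the completed words has no $p$ in its first row, so it is $\w{jjq}{pq}{p}$. Its possible partners are $\w{ppp}{rr}{p}$ and $\w{prr}{rr}{p}$. The latter has the same class and drops out.
\item For $(3,1,1)$, the halves are $\w{jjp}{k}{k}$, $\w{pqr}{q}{r}$, $\w{jjq}{p}{q}$ and their mirror images. One half has no $p$ in its first row, so we may take it to be $\w{jjq}{p}{q}$ with $j\neq p$. Its partner is $\w{kkr}{r}{p}$ or $\w{kkp}{r}{r}$.
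\item For $(2,2,1)$, the halves are $\w{jj}{kk}{p}$, $\w{kl}{kl}{p}$, $\w{jj}{pq}{q}$, $\w{qr}{pr}{q}$ and their mirror images. One half does not end in $p$. If it is $\w{jj}{pq}{q}$, the partner has second row $rr$. If it is $\w{qr}{pr}{q}$, the partner is $\w{pp}{qq}{p}$.
\end{itemize}

\emph{Degree 4, no odd label.} The halves are $\w{jjk}{k}{\cdot}$, $\w{jj}{kk}{\cdot}$, $\w{pq}{pq}{\cdot}$, $\w{jj}{k}{k}$ and $\w{pq}{p}{q}$. All disjoint pairs are listed, except those in which $K^+$ contains only $p$ and $K^-$ only $q$. Such a pair is not a harmonic. Indeed $C$ consists of one label taken twice. If this label is $p$ or $q$, one completed word is null. If it is $r$, the exchange $p\leftrightarrow q$ maps one word to the other, so their classes agree.

\emph{Degree 4, odd labels $p,q$.} For $(3,1,0)$, fact (ii) leaves only the listed pair. For $(2,2,0)$ it leaves $\w{pq}{rr}{\cdot}$, its mirror image, and $\w{pr}{qr}{\cdot}$, which has no partner. For $(2,1,1)$ the halves are $\w{jj}{p}{q}$, $\w{pq}{k}{k}$, $\w{pr}{q}{r}$ and $\w{pr}{r}{q}$, up to $p\leftrightarrow q$. Any two of the last three types overlap in the first row. One half is therefore $\w{jj}{p}{q}$, and the listed lines follow.

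\emph{Degree at most 3.} Fact (ii) excludes $(3,0,0)$ and $(1,0,0)$. For $(2,1,0)$ it allows only one odd label. For $(1,1,1)$ there are one or three, for $(2,0,0)$ none, and for $(1,1,0)$ none or two. Each possibility gives one listed line.

Adding the last column, we find that for $n=3$ the number of harmonics is
\begin{equation}
108+18+72+162+270+90+63+171+36+24+9+18={\bf 1041}.
\end{equation}
Retaining the entries with only two labels gives $6+3+9+9=27$ for $n=2$.

Let us compare this with the 240 combinations of Ref.~\cite{Xing24}. Even column sums require that the sums of the coefficients of the $\alpha$'s, of the $\beta$'s and of the $\gamma$'s all have the same parity. This excludes the listed combinations of the types
\begin{equation}
\alpha\ \ (9),\qquad\alpha+\beta\ \ (18),\qquad2\alpha-\beta\ \ (36),\qquad\alpha+\alpha'-\beta\ \ (54),
\end{equation}
117 in all. The rule expresses the invariance of Eq.~(\ref{m}) under a sign change of any column of $y$. Shifting the three Euler phases of one heavy state by $\pi$ produces exactly this sign change, so the rule also holds in the Euler variables to all orders. The other 123 listed combinations are harmonics: all 27 of degree 2, all 60 of degree 3, and 36 of degree 4. The remaining 918 harmonics are absent from that list. All 1041 already occur at leading order in the Euler angles; re-expanding Eq.~(\ref{y}) in those angles only adds terms of higher order.

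The discrepancy concerns the counting. The formulas of Ref.~\cite{Xing24} contain products of sines and cosines, which must be multiplied out before harmonics can be read off. For example, Eq.~(\ref{fourier}) contains the term
\begin{equation}
r_{e1}^3r_{e2}^3\,r_{\mu1}r_{\mu2}\left(r_{\mu1}^2r_{\tau2}^2-r_{\mu2}^2r_{\tau1}^2\right)\sin(3\alpha_e-\alpha_\mu).
\end{equation}
This combination is not among the 240, but multiplying out Eq.~(13) of Ref.~\cite{Xing24} yields it with the same coefficient.

\section{Comments on $\varepsilon_{ja}$}

From now on $n=3$, and the heavy masses are distinct. We use the standard one-loop decay asymmetries~\cite{CRV}, at leading order in active-sterile mixing as in Ref.~\cite{Xing24}:
\begin{equation}
\varepsilon_{ja}=\frac{\kappa}{h_{jj}}\sum_{k\neq j}\im\left[y^*_{aj}y_{ak}\left(f_{jk}h_{jk}+g_{jk}h^*_{jk}\right)\right].
\label{eps}
\end{equation}
Here $h=y^\dagger y$, $\kappa^{-1}=8\pi(174~{\rm GeV})^2$, $f_{jk}=M_k\,\xi(x)$ and $g_{jk}=M_k/(1-x)$, with $x=M_k^2/M_j^2$ and
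\begin{equation}
\xi(x)=\sqrt x\left[1+\frac1{1-x}-(1+x)\ln\left(1+\frac1x\right)\right].
\end{equation}
These asymmetries contain the 27 harmonics of degree 2, all of which also occur in ${\cal N}$. We now show that this overlap does not produce a relation between $\varepsilon_{ja}$ and $\J$.

Fix the heavy masses and the $\Delta_{ii'}$, in either mass ordering. The light masses are then $m_j=\sqrt{\lambda+{\rm const}_j}$, where $\lambda>0$ is the square of the lightest one. In the Casas--Ibarra form~\cite{CI},
\begin{equation}
y={\rm i}\,U_0D_\nu^{1/2}\,\Omega,\qquad U_0=V\,{\rm Diag}\{1,e^{{\rm i}\phi_2},e^{{\rm i}\phi_3}\},\qquad\Omega\in SO(3,\mathbb C),
\end{equation}
where $V$ contains the three mixing angles and the Dirac phase. The parameters $(\lambda,\phi_2,\phi_3,\Omega)$ are invisible in oscillations. They form a connected nine-dimensional manifold ${\cal F}$, on which the $\varepsilon_{ja}$ are real analytic. We shall construct a point of ${\cal F}$ for each $V$ such that the asymmetries are the same for all $V$ and their Jacobian does not vanish.

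\subsection{Two determinants}

For antisymmetric unknowns $W_{jk}=-W_{kj}$, the three linear forms $\sum_{k\neq j}\chi_{jk}W_{jk}$ in $(W_{12},W_{23},W_{31})$ have determinant
\begin{equation}
D[\chi]=\chi_{12}\chi_{23}\chi_{31}-\chi_{21}\chi_{32}\chi_{13}.
\end{equation}
We need this for $\chi_{jk}\equiv f_{jk}+g_{jk}$ and for $f_{jk}$. First,
\begin{equation}
\frac{\chi_{jk}}{M_k}=\frac1{1-\sqrt x}+\sqrt x-\sqrt x\,(1+x)\ln\left(1+\frac1x\right).
\end{equation}
Use the elementary bounds $1/(1+x)<\ln(1+1/x)<1/\sqrt{x(1+x)}$. For $x>1$ the lower bound shows that $\chi_{jk}<0$. For $x<1$ the upper bound gives $\chi_{jk}/M_k>1+\sqrt x-\sqrt{1+x}>0$. Thus $\chi_{jk}$ has the sign of $M_j-M_k$. The two products in $D[\chi]$ have opposite signs, so $D[\chi]\neq0$ for every spectrum.

The same sign argument gives $D[f]\neq0$ when the heavy masses are close, since then $\xi(x)\simeq1/(1-x)$. For each ordering of the heavy masses $D[f]$ is analytic, so it vanishes only on a set of measure zero. Our one assumption on the heavy spectrum is
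\begin{equation}
D[f]\neq0 .
\label{generic}
\end{equation}

\subsection{Expansion around form dominance}

Set $\Omega=\exp(s\omega)$, with $s$ real and $\omega$ complex antisymmetric. Then $h_{jj}=m_j+{\cal O}(s)$ and, for $j\neq k$,
\begin{equation}
h_{jk}=s\,\eta_{jk}+{\cal O}(s^2),\qquad\eta_{jk}=m_j\omega_{jk}-m_k\omega^*_{jk}=\eta^*_{kj}.
\end{equation}
Because $m_j\neq m_k$, we may use $\eta_{12},\eta_{23},\eta_{31}\in\mathbb C$ as coordinates in place of $\omega$. Split the asymmetries as
\begin{equation}
\varepsilon_{ja}=\kappa\left(s\,t_{ja}+\tfrac13s^2\sigma_j\right),\qquad\sum_at_{ja}=0 .
\label{split}
\end{equation}
Each $t_j$ is a vector in the plane $\Pi\subset\mathbb R^3$ of triples with zero sum. Equation~(\ref{eps}) is ${\cal O}(s)$, and its sum over $a$ is ${\cal O}(s^2)$. Hence the map
\begin{equation}
\Phi_s:\ (\lambda,\phi_2,\phi_3,\eta)\mapsto(t,\sigma)\in\Pi^3\times\mathbb R^3
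\end{equation}
extends analytically to $s=0$, jointly in all variables including $V$. At $s=0$,
\begin{align}
m_jt_{ja}&=\sum_{k\neq j}\sqrt{m_jm_k}\;\im\left[(U_0)^*_{aj}(U_0)_{ak}\left(f_{jk}\eta_{jk}+g_{jk}\eta^*_{jk}\right)\right],\label{t}\\
m_j\sigma_j&=\sum_{k\neq j}f_{jk}\,\im\left(\eta_{jk}^2\right).\label{sigma}
\end{align}

We look for points where all three $\eta_{jk}$ are real and nonzero. This is the familiar situation of purely flavored asymmetries~\cite{flavor}. Since $\sigma$ vanishes identically for real $\eta$, the Jacobian of $\Phi_0$ is block triangular there. By Eq.~(\ref{sigma}),
\begin{equation}
\det\frac{\partial\sigma}{\partial\,\im\,\eta}=\frac{8\,\eta_{12}\eta_{23}\eta_{31}}{m_1m_2m_3}\,D[f]\neq0 .
\label{block}
\end{equation}

For the other block, take $\eta$ real, put $\phi_1=0$, and define
\begin{equation}
z_{jk}=\sqrt{m_jm_k}\,\eta_{jk}\,e^{{\rm i}(\phi_k-\phi_j)},\qquad
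\pi^{jk}_a=V^*_{aj}V_{ak},\qquad(W_{jk})_a=\im\left(z_{jk}\pi^{jk}_a\right).
\end{equation}
Unitarity gives $W_{jk}=-W_{kj}\in\Pi$, and Eq.~(\ref{t}) becomes
\begin{equation}
m_jt_j=\sum_{k\neq j}\chi_{jk}W_{jk}.
\label{linear}
\end{equation}
As $D[\chi]\neq0$, this determines the $W_{jk}$ from $t$ and $\lambda$, \emph{independently of $V$}.

For $jk=12,23,31$ we have $\im(\pi_e^{jk*}\pi_\mu^{jk})=\J$. If $\J\neq0$, the real linear map $z_{jk}\mapsto W_{jk}$ is therefore invertible, with
\begin{equation}
\pi_e^{jk*}/\J\mapsto E\equiv(0,1,-1),\qquad\pi_\mu^{jk*}/\J\mapsto F\equiv(-1,0,1).
\label{basis}
\end{equation}
Three nonzero $z_{jk}$ arise from real $\eta$ and two Majorana phases exactly when
\begin{equation}
\Gamma(W_{12},W_{23},W_{31})\equiv\im\left(z_{12}z_{23}z_{31}\right)=0,
\end{equation}
and $(\phi_2,\phi_3,\eta)$ are local coordinates on this hypersurface.

For given $t$ and $V$, only the equation $\Gamma=0$ for the single unknown $\lambda$ remains. The hypersurface $\Gamma=0$ in the space of $(\lambda,t)$ projects regularly onto $t$ precisely where $\partial\Gamma/\partial\lambda\neq0$. Together with Eq.~(\ref{block}), this shows that a \emph{simple} zero in $\lambda$ with all $W_{jk}\neq0$ gives a point where $\Phi_0=(t,0)$ and the Jacobian of $\Phi_0$ is nonzero.

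\subsection{One set of asymmetries for all mixing matrices}

The function $\Gamma$ is trilinear. Using Eq.~(\ref{basis}) and the identities
\begin{equation}
\pi_e^{31*}\pi_e^{12*}=|V_{e1}|^2\pi_e^{23},\qquad
\pi_\mu^{23*}\pi_\mu^{31*}=|V_{\mu3}|^2\pi_\mu^{12},
\end{equation}
we find
\begin{equation}
\Gamma(E,F,E)=-\frac{|V_{e1}|^2}{\J^2},\qquad\Gamma(E,F,F)=\frac{|V_{\mu3}|^2}{\J^2}.
\label{signs}
\end{equation}
The signs of these two quantities do not depend on $V$.

Choose any $\lambda_*>0$. Define $t(\vartheta)$ through Eq.~(\ref{linear}) by requiring that, at $\lambda=\lambda_*$,
\begin{equation}
W_{12}=p_0E,\qquad W_{23}=q_0F,\qquad W_{31}=\vartheta\,(E+F),
\end{equation}
with real constants $p_0,q_0$ to be fixed. Now hold $t=t(\vartheta)$ fixed and vary $\lambda$. The solution of Eq.~(\ref{linear}) for $W_{31}$ is
\begin{equation}
D[\chi]\,W_{31}=\chi_{21}\chi_{32}\,m_1t_1+\chi_{12}\chi_{32}\,m_2t_2+\chi_{12}\chi_{23}\,m_3t_3 .
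\end{equation}
Since $dm_j/d\lambda=1/(2m_j)$, at $(\lambda,\vartheta)=(\lambda_*,0)$ we get
\begin{equation}
\frac{\partial W_{31}}{\partial\lambda}=\frac{\chi_{12}\chi_{32}}{2D[\chi]}
\left[\chi_{21}\left(\frac1{m_1^2}-\frac1{m_2^2}\right)p_0E+\chi_{23}\left(\frac1{m_2^2}-\frac1{m_3^2}\right)q_0F\right].
\end{equation}
The factors multiplying $p_0E$ and $q_0F$ are nonzero. We may thus fix $p_0,q_0\neq0$, independently of $V$, so that $\partial W_{31}/\partial\lambda=F-E$. At this point $W_{31}=0$, and Eq.~(\ref{signs}) gives
\begin{equation}
\Gamma=0,\qquad\frac{\partial\Gamma}{\partial\lambda}=p_0q_0\,\frac{|V_{e1}|^2+|V_{\mu3}|^2}{\J^2}\neq0
\end{equation}
for \emph{every} $V$ with $\J\neq0$.

Let ${\cal K}$ be the compact set of unitary $V$ with $|\J|\geq{\cal J}_0>0$. By the implicit function theorem and compactness, for sufficiently small $\vartheta$ the simple zero persists for all $V\in{\cal K}$, uniformly close to $\lambda_*$. The vectors $W_{12}$ and $W_{23}$ remain nonzero by continuity. The map $(\lambda,\vartheta)\mapsto W_{31}$ has the independent derivatives $F-E$ and $E+F$, so it is injective near $(\lambda_*,0)$. Hence $W_{31}\neq0$ once $\vartheta\neq0$.

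Fix such a $\vartheta$ and put $t^0=t(\vartheta)$. For each $V\in{\cal K}$ we now have a point where $\Phi_0=(t^0,0)$ and the Jacobian is nonzero. Apply the implicit function theorem there, with $s$, $V$ and the target $(t,\sigma)$ as parameters, and cover ${\cal K}$ by finitely many of the resulting neighborhoods. This yields $\rho>0$ such that $\Phi_s=(t,\sigma)$ has a solution with nonzero Jacobian whenever
\begin{equation}
V\in{\cal K},\qquad0<s<\rho,\qquad|t-t^0|+|\sigma|<\rho .
\end{equation}
For fixed $s\neq0$, Eq.~(\ref{split}) maps this ball onto an open set ${\cal O}\subset\mathbb R^9$ of asymmetries, the same for all $V\in{\cal K}$.

In particular, for any $V$ with $\J\neq0$ the Jacobian of the nine $\varepsilon_{ja}$ is nonzero somewhere on ${\cal F}$. It is analytic and ${\cal F}$ is connected, so it is nonzero almost everywhere. One more application of the implicit function theorem gives the first of the following two statements, and the set ${\cal O}$ gives the second.

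\medskip
\noindent\emph{Fix distinct heavy masses satisfying Eq.~(\ref{generic}), and distinct light mass splittings in either ordering.}
\begin{itemize}
\item[(A)] \emph{For every $V$ with $\J\neq0$, the nine $\varepsilon_{ja}$ are local coordinates on ${\cal F}$ outside a set of measure zero. At any such regular point the Dirac phase can be varied while all nine asymmetries, the heavy masses and the other five oscillation parameters stay exactly fixed. These 18 quantities obey no nontrivial analytic relation.}
\item[(B)] \emph{For every ${\cal J}_0>0$ there is a nonempty open set ${\cal O}\subset\mathbb R^9$ such that each $(\varepsilon_{ja})\in{\cal O}$ is realized together with each $V$ having $|\J|\geq{\cal J}_0$. The lightest neutrino mass can be confined to any prescribed open interval of positive values, and $\Omega$ to any prescribed neighborhood of the identity.}
\end{itemize}

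Statement (B) includes both $V$ and $V^*$. It therefore also excludes any general rule for the sign of $\J$ in terms of the asymmetries, the heavy masses and the CP-even oscillation parameters. Since $\Omega$ is close to the identity, no cancellation among large Yukawa couplings is involved.

The number 18 in (A) is the largest possible, as it equals the number of seesaw parameters. The analogous statement fails for $n=2$, where 14 such quantities depend on 11 parameters; correlations in that model were studied in Refs.~\cite{Fujihara,Xing23}. Relations that use further input are not excluded. Examples of such input are the active-sterile angles in the coefficients of Ref.~\cite{Xing24} and the dimension-six operator in Ref.~\cite{YuZhou}.

Our statements concern the decay asymmetries. The baryon asymmetry also depends on washout rates, which we have not held fixed. The set ${\cal O}$ consists of small asymmetries, and we do not claim that it yields the observed baryon abundance. Statement (A) has no such restriction on their size.

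\section{Conclusion}

We have expressed the numerator of the seesaw Jarlskog invariant as a sum of seven signed triangle areas and obtained its complete Fourier expansion, exactly in active-sterile mixing and for any number of heavy neutrinos. The canonical seesaw has 1041 phase combinations, of which 123 belong to the earlier list of 240.

Although $\J$ contains every phase combination that occurs in the heavy neutrino decays, it is functionally independent of all nine one-loop decay asymmetries, even when the heavy masses and the other oscillation parameters are given. On an open set, these asymmetries place no restriction on the mixing angles or the Dirac phase within $|\J|\geq{\cal J}_0$. A model-independent relation between the two kinds of CP violation must therefore involve at least one additional quantity.

\begin{thebibliography}{99}
\small
\bibitem{seesaw} P.~Minkowski, Phys. Lett. B 67 (1977) 421; T.~Yanagida, Conf. Proc. C 7902131 (1979) 95; M.~Gell-Mann, P.~Ramond and R.~Slansky, Conf. Proc. C 790927 (1979) 315; S.~L.~Glashow, NATO Sci. Ser. B 61 (1980) 687; R.~N.~Mohapatra and G.~Senjanovi\'c, Phys. Rev. Lett. 44 (1980) 912.
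\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys. Lett. B 174 (1986) 45.
\bibitem{block} Z.~z.~Xing, Phys. Lett. B 660 (2008) 515; Phys. Rev. D 85 (2012) 013008.
\bibitem{formal} Z.~z.~Xing, arXiv:2301.10461.
\bibitem{Xing24} Z.~z.~Xing, ``Mapping the sources of CP violation in neutrino oscillations from the seesaw mechanism,'' arXiv:2406.01142. The heavy labels $4,5,6$ there are our $1,2,3$.
\bibitem{Jarlskog} C.~Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.
\bibitem{Xing23} Z.~z.~Xing, arXiv:2306.02362.
\bibitem{XingZhu} Z.~z.~Xing and J.~y.~Zhu, arXiv:2412.17698.
\bibitem{Xing25} Z.~z.~Xing, arXiv:2505.02415.
\bibitem{Xing26} Z.~z.~Xing, arXiv:2605.27049.
\bibitem{BMNR} G.~C.~Branco, T.~Morozumi, B.~M.~Nobre and M.~N.~Rebelo, Nucl. Phys. B 617 (2001) 475.
\bibitem{DGPR} S.~Davidson, J.~Garayoa, F.~Palorini and N.~Rius, arXiv:0705.1503.
\bibitem{FD} M.~C.~Chen and S.~F.~King, arXiv:0903.0125; S.~Choubey, S.~F.~King and M.~Mitra, arXiv:1004.3756.
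\bibitem{Lu} J.~Lu, arXiv:2607.16658.
\bibitem{Sarkar} U.~Sarkar and S.~K.~Singh, arXiv:hep-ph/0608030.
\bibitem{CRV} L.~Covi, E.~Roulet and F.~Vissani, Phys. Lett. B 384 (1996) 169.
\bibitem{CI} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B 618 (2001) 171.
\bibitem{flavor} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, JHEP 01 (2006) 164; A.~Abada et al., JHEP 09 (2006) 010; S.~Pascoli, S.~T.~Petcov and A.~Riotto, Phys. Rev. D 75 (2007) 083511; G.~C.~Branco, R.~Gonz\'alez Felipe and F.~R.~Joaquim, Phys. Lett. B 645 (2007) 432.
\bibitem{Fujihara} T.~Fujihara et al., Phys. Rev. D 72 (2005) 016006.
\bibitem{YuZhou} B.~Yu and S.~Zhou, arXiv:2203.10121.
\end{thebibliography}

\end{document}
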